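\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Th}{Theorem}
\newtheorem{Lm}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\ns}{\nabla^\Sigma}
\newcommand{\nh}{\nabla^H}
\newcommand{\dv}{\,dvol_\Sigma}
\newcommand{\divs}{\operatorname{div}^\Sigma}

\begin{document}

\title{A Short Proof of the Almost Monotonicity Formula for H-minimal Legendrian Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:} {\it We give a short proof of Rivi\`ere's almost monotonicity formula for H-minimal Legendrian surfaces in the Heisenberg group $\Hb^2$. The first variation of the area element under the smooth Hamiltonian $\arg(|z|^2+a+2i\varphi)$, $a>0$, is a sum of two squares. Taking $a=r^2$ gives the upper bound on the area of the ball of radius $r$, and letting $a\to0$ gives the lower bound. The same identity yields the associated Bernstein-Liouville theorem.}

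\medskip

\noindent{\bf Math. Class.} 53D10, 53D12, 53A10, 49Q05

\medskip

\noindent{\bf Key words.} {\it H-minimal Legendrian surfaces, Heisenberg group, monotonicity formula, area density, Bernstein theorem.}

\section{Introduction}

The area of a minimal surface $\Sigma\subset\R^n$ in a small ball is usually estimated through the monotonicity formula (see \cite{Sim}). If one is willing to lose a constant, the identity
\begin{equation}\label{eucl}
\divs\frac{2x}{|x|^2+a}=\frac{4a}{(|x|^2+a)^2}+\frac{4\,|x^\perp|^2}{(|x|^2+a)^2}\ ,\qquad a>0\ ,
\end{equation}
is enough. Its first term is at least $1/a$ on the ball of radius $\sqrt a$, so one cut-off at scale $1$ controls all smaller scales. The aim of this note is to show that (\ref{eucl}) has an exact counterpart for Legendrian surfaces, where only Hamiltonian vector fields are available.

The Heisenberg group $\Hb^2$ is $\C^2\times\R$ with the product
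\[
(z,\varphi)*(z',\varphi')=(z+z',\,\varphi+\varphi'+Jz\cdot z')\ ,
\]
where the dot is the scalar product of $\R^4\simeq\C^2$ and $J$ is multiplication by $i$. The {\it horizontal distribution} $H$ is the kernel of the left invariant contact form
\[
\alpha=-d\varphi+Jz\cdot dz=-d\varphi+z_1\,dz_2-z_2\,dz_1+z_3\,dz_4-z_4\,dz_3\ .
\]
We identify each horizontal space isometrically with $\C^2$ through the projection $(z,\varphi)\mapsto z$. An immersion $\Lambda=(G,\varphi)$ of a surface $\Sigma$ is {\it Legendrian} if $\Lambda^*\alpha=0$. In that case $G$ is a Lagrangian immersion: $J$ exchanges its tangent and normal planes. We give $\Sigma$ the metric induced by $G$. The vector $\Delta^\Sigma G$ is normal, so it equals $JV$ for a tangent field $V$. The immersion is {\it H-minimal} if it is critical for the area under compactly supported Legendrian variations. The Euler-Lagrange equation is (see \cite{Oh}, \cite{SW})
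\begin{equation}\label{EL}
\Delta^\Sigma G=JV\ ,\qquad \divs V=0\ .
\end{equation}
In the notation of \cite{Riv}, $V=-2\ns\beta$, where $\beta$ is the Lagrangian angle.

Write $\rho:=|z|$ and let $\rr:=(\rho^4+4\varphi^2)^{1/4}$ be the {\it Folland-Kor\'anyi gauge}. We denote by $\nh$ the horizontal gradient and by $(\nh\rr)^\perp$ the component of $\nh\rr$ normal to the surface within $H$. The following is the main theorem of Rivi\`ere \cite{Riv}.

\begin{Th}\label{th-main}{\bf [Almost Monotonicity]}
There is a universal constant $C>0$ with the following property. Let $\Lambda$ be a smooth proper\footnote{Properness and the absence of boundary are implicit in the arXiv version of \cite{Riv}, where they are used to integrate by parts against cut-off functions of $\rr$. They cannot be omitted: a flat Legendrian disc of radius $1/4$ centred at the origin violates the upper bound. Our proof of Theorem~\ref{th-main} only needs $\{\rr\le t\}\subset\Sigma$ to be compact for $t<2$, and it does not need an orientation.} H-minimal Legendrian immersion into $\Hb^2$ of a surface $\Sigma$ without boundary, and let $\theta_0:=2\pi\operatorname{Card}\Lambda^{-1}(0)$. Then for all $0<r<1$
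\begin{equation}\label{main}
C^{-1}\left[\theta_0+\int_{\rr<r/2}\frac{|(\nh\rr)^\perp|^2}{\rr^2}\dv\right]\le\frac1{r^2}\int_{\rr<r}\dv\le C\int_{1/2<\rr<2}\dv\ .
\end{equation}
\end{Th}

Density bounds of this kind were discovered by Schoen and Wolfson \cite[Section 3]{SW}. We owe to them the use of Hamiltonians which depend only on the complex variable
\[
w:=\rho^2+2i\varphi\ .
\]
They construct theirs by solving a wave equation. Rivi\`ere \cite{Riv} works instead with the explicit function $\arg w=\arctan(2\varphi/\rho^2)$, which is singular at the origin. It controls the bracket in (\ref{main}), but the area of a small ball does not appear in the resulting identity. To reach that area he cuts off a second time at scale $r$, computes the cut-off terms and isolates a positive one. He then absorbs the others through a supremum over scales and sums over annuli. Pigati and Rivi\`ere \cite{PR} extend this approach to varifolds and obtain a truly monotone quantity, again built from $\arg w$ and cut-offs of $\rr$. Orriols \cite[Appendix B]{Orr} shows that monotonicity of the area density fails in higher dimensions.

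What is new here is the replacement of $\arg w$ by $\arg(w+a)$, and the identity (\ref{key}) which this function satisfies. The shift removes the singularity, and it produces a positive term which measures the area at scale $\sqrt a$. The cut-off terms then need only a crude bound, and the second cut-off, the absorption and the summation all disappear. For $a=0$, away from the origin, (\ref{key}) reduces to the identity underlying \cite{Riv}. The shift itself is classical in analysis on the Heisenberg group: Folland and Stein \cite{FS} use it to regularize fundamental solutions, and $|w+a|^{-2}$ is the Sobolev extremal of Jerison and Lee \cite{JL} on $\Hb^2$.

The proof of Theorem~\ref{th-main} occupies Sections 2 to 4 and starts from (\ref{EL}). In Section 5 we check that (\ref{key}) is precise enough to give the second result of \cite{Riv} as well, without the classification of H-minimal cones.

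\begin{Th}\label{th-bern}{\bf [Bernstein-Liouville type theorem]}
Let $\Lambda$ be as in Theorem~\ref{th-main} and suppose that
\begin{equation}\label{plane}
\lim_{R\to+\infty}\frac1R\int_{R<\rr<2R}\frac1\rr\dv=2\pi\qquad\mbox{and}\qquad\frac\rho\rr\to1\quad\mbox{as }\rr\to+\infty\ .
\end{equation}
Then, up to a left translation, $\Lambda(\Sigma)=P\times\{0\}$ for a Lagrangian plane $P\subset\C^2$.
\end{Th}

\section{Preliminaries}

We use the same symbol for a function on $\Hb^2$ and for its composition with $\Lambda$. Since $\Lambda$ is Legendrian, $\ns$ is the tangential part of $\nh$. Write
\[
w=u+iv\ ,\qquad u=\rho^2\ge0\ ,\qquad v=2\varphi\ ,\qquad\mbox{so that}\quad|w|=\rr^2\ .
\]
On $H$ we have $d\varphi=Jz\cdot dz$, hence $\nh u=2z$ and $\nh v=2Jz$. As $J$ exchanges tangent and normal vectors,
\begin{equation}\label{pyth}
|\ns u|^2+|\ns v|^2=4\,|G^\top|^2+4\,|G^\perp|^2=4u\ .
\end{equation}
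Away from the origin,
\[
\frac{\nh\rr}{\rr}=\frac{u\,z+v\,Jz}{|w|^2}\qquad\mbox{and}\qquad\nh\arg w=2\,\frac{u\,Jz-v\,z}{|w|^2}=2\,J\,\frac{\nh\rr}{\rr}\ .
\]
Therefore
\begin{equation}\label{gauge}
|\ns\rr|\le|\nh\rr|=\frac\rho\rr\le1\qquad\mbox{and}\qquad|\ns\arg w|=2\,\frac{|(\nh\rr)^\perp|}{\rr}\ .
\end{equation}

Let $h(u,v)$ be a smooth real function on the half-plane $\{u\ge0\}$. Along $\Sigma$ consider the Hamiltonian vector field
\[
X:=-J\,\nh[h(w)]=2\,h_v\,G-2\,h_u\,JG\ .
\]
Let $Lh:=\divs X=\sum_{j=1}^2dX(e_j)\cdot dG(e_j)$, where $(e_1,e_2)$ is an orthonormal frame of $\Sigma$. Since $\divs G=2$ and $\divs JG=0$,
\begin{equation}\label{L}
Lh=4\,h_v+\ns h_v\cdot\ns u-\ns h_u\cdot\ns v\ .
\end{equation}
With $D$ denoting derivatives in $(u,v)$, it follows from (\ref{pyth}) that
\begin{equation}\label{crude}
|Lh|\le4\,|Dh|+4u\,|D^2h|\ .
\end{equation}
If $w^{-1}(\operatorname{supp}h)\subset\Sigma$ is compact, two integrations by parts and (\ref{EL}) give
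\begin{equation}\label{stat}
\int_\Sigma Lh\dv=-\int_\Sigma X\cdot JV\dv=\int_\Sigma\ns[h(w)]\cdot V\dv=0\ .
\end{equation}

\section{Area Bound and Dirichlet Energy Bound for the Shifted Argument}

For $a>0$ the function
\[
\psi_a:=\arg(w+a)=\arctan\frac{v}{u+a}
\]
is smooth on the whole half-plane $\{u\ge0\}$.

\begin{Lm}\label{lm}
Let $\Lambda$ be as in Theorem~\ref{th-main}. For every $a>0$,
\begin{equation}\label{key}
L\psi_a=\frac{4a}{|w+a|^2}+2\,|\ns\psi_a|^2\ .
\end{equation}
Moreover there is a universal constant $C_0$ such that for all $a>0$ and $R>0$
\begin{equation}\label{est}
\int_{\rr<R}\left[\frac{4a}{|w+a|^2}+2\,|\ns\psi_a|^2\right]\dv\le\frac{C_0}{R^2}\int_{R<\rr<2R}\dv\ .
\end{equation}
\end{Lm}

\noindent{\bf Proof of Lemma~\ref{lm}.} Put $\ell:=\log|w+a|$, so that $\log(w+a)=\ell+i\psi_a$. Then
\[
\partial_v\psi_a+i\,\partial_u\psi_a=\frac1{w+a}\qquad\mbox{and}\qquad\ns\ell+i\,\ns\psi_a=\frac{\ns w}{w+a}\ .
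\]
With the scalar product extended $\C$-bilinearly, (\ref{L}) reads
\[
L\psi_a=\operatorname{Re}\left[\frac4{w+a}-\frac{\ns w\cdot\ns w}{(w+a)^2}\right]=\frac{4(u+a)}{|w+a|^2}-|\ns\ell|^2+|\ns\psi_a|^2\ .
\]
By (\ref{pyth}) we have $|\ns\ell|^2+|\ns\psi_a|^2=4u/|w+a|^2$, and (\ref{key}) follows.

Fix $\chi\in C^\infty_c(\{|w|<4\})$, real valued and equal to $1$ near $\{|w|\le1\}$. Let
\[
h:=\chi(w/R^2)\,\psi_a\ .
\]
Then $Lh=L\psi_a\ge0$ on $\{\rr\le R\}$ and $Lh=0$ on $\{\rr\ge2R\}$. On the remaining annulus, $0\le u\le4R^2$ and $|w+a|\ge|w|\ge R^2$, so that
\[
|\psi_a|\le\frac\pi2\ ,\qquad|D\psi_a|=\frac1{|w+a|}\le\frac1{R^2}\ ,\qquad|D^2\psi_a|=\frac1{|w+a|^2}\le\frac1{R^4}\ .
\]
The Leibniz rule and (\ref{crude}) give $|Lh|\le C_0R^{-2}$ there, with $C_0$ depending only on $\chi$. Since $\Lambda$ is proper, (\ref{stat}) applies to $h$ and yields (\ref{est}).\hfill$\Box$

\section{Proof of the Main Theorem~\ref{th-main}}

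\noindent{\bf The upper bound.} Take $R=1$ and $a=r^2$ in (\ref{est}). On $\{\rr<r\}$ we have $|w+a|\le2r^2$, hence $4a/|w+a|^2\ge r^{-2}$. Thus
\[
\frac1{r^2}\int_{\rr<r}\dv\le C_0\int_{1<\rr<2}\dv\ .
\]

\noindent{\bf The lower bound.} Fix $R>0$ and let $a\to0$. The set $\Lambda^{-1}(0)$ is compact and discrete, hence finite. Surround its points by small disjoint geodesic discs contained in $\{\rr<R\}$. In normal coordinates $x$ on such a disc $B$, the bound $|\ns\rr|\le1$ gives $\rr\le|x|$. Substituting $x=\sqrt a\,y$, we get
\[
\int_B\frac{4a}{|w+a|^2}\dv\ge\int_B\frac{4a}{(|x|^2+a)^2}\dv\ \longrightarrow\ \int_{\R^2}\frac{4\,dy}{(|y|^2+1)^2}=4\pi\ .
\]
Outside $\Lambda^{-1}(0)$ we have $\ns\psi_a\to\ns\arg w$ pointwise. By (\ref{key}), Fatou's lemma and (\ref{gauge}),
\begin{equation}\label{lim}
2\,\theta_0+8\int_{\rr<R}\frac{|(\nh\rr)^\perp|^2}{\rr^2}\dv\le\liminf_{a\to0}\int_{\rr<R}L\psi_a\dv\ .
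\end{equation}
For $R=r/2$ the right-hand side is at most $4\,C_0\,r^{-2}\int_{\rr<r}\dv$ by (\ref{est}). This proves Theorem~\ref{th-main} with $C=2\,C_0$.\hfill$\Box$

\section{Proof of the Bernstein-Liouville Theorem~\ref{th-bern}}

Denote by $\rr_0$ the function $\rr\circ\Lambda$ which appears in (\ref{plane}). Pick $q\in\Lambda(\Sigma)$, and let $\rho$, $\rr$, $w$ and $\theta_0$ now refer to $q^{-1}*\Lambda$, which is again a proper H-minimal Legendrian immersion. The translation changes $\rho$ by $O(1)$ and $\varphi$ by $O(1+\rho)$. The second condition in (\ref{plane}) therefore gives
\begin{equation}\label{asym}
\rho/\rr_0\to1\qquad\mbox{and}\qquad v/u\to0\qquad\mbox{as }\rr_0\to+\infty\ .
\end{equation}
In particular $\rho$ is a proper function on $\Sigma$. We claim that
\begin{equation}\label{total}
\int_\Sigma L\psi_a\dv\le4\pi\qquad\mbox{for every }a>0\ .
\end{equation}

Given $\varepsilon>0$, choose a smooth function $\eta$ equal to $1$ near $[0,1]$ and to $0$ near $[2,+\infty)$, with $0\le-\eta'\le1+\varepsilon$. Set $k(u):=\eta(\sqrt u/R)$. By (\ref{L}),
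\[
L(k\,\psi_a)=k\,L\psi_a+k'\,\partial_v\psi_a\left(|\ns u|^2-|\ns v|^2\right)-\left(2k'\,\partial_u\psi_a+k''\,\psi_a\right)\ns u\cdot\ns v\ .
\]
Since $k'\le0$ and $0<\partial_v\psi_a\le1/u$, (\ref{pyth}) shows that the second term is at least
\[
4k'\ge-\frac{2(1+\varepsilon)}{R\,\rho}\ .
\]
Since $|\psi_a|\le|v|/u$ and $|\partial_u\psi_a|\le|v|/u^2$, the third term is $O(R^{-2}|v|/u)$, which is $o(R^{-2})$ uniformly as $R\to+\infty$. By (\ref{asym}), for large $R$ both terms are supported in $\{R<\rr_0<2R\}$, and this set has area $O(R^2)$ by (\ref{plane}). Hence (\ref{stat}) gives
\[
\int_\Sigma k\,L\psi_a\dv\le\frac{2(1+\varepsilon)}{R}\int_{R<\rr_0<2R}\frac1\rho\dv+o(1)=4\pi(1+\varepsilon)+o(1)\ .
\]
As $L\psi_a>0$, we obtain (\ref{total}) by letting $R\to+\infty$ and then $\varepsilon\to0$.

The translated surface passes through the origin, so $2\,\theta_0\ge4\pi$. Comparing (\ref{total}) with (\ref{lim}) for all $R$, we find $(\nh\rr)^\perp=0$. By (\ref{gauge}), $\arg w$ is then constant on each component of $\Sigma$, apart from the finitely many zeros of $w$. No component is compact, because on such a component (\ref{stat}) would apply to $\psi_a$ and contradict $L\psi_a>0$. So (\ref{asym}) forces $v\equiv0$.

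Since $q$ was arbitrary, we have shown that the last coordinate of $q^{-1}*q'$ vanishes for all $q=(z,\varphi)$ and $q'=(z',\varphi')$ in $\Lambda(\Sigma)$, that is,
\[
\varphi'-\varphi-Jz\cdot z'=0\ .
\]
After a left translation we may assume $0\in\Lambda(\Sigma)$. Then $\varphi\equiv0$ on $\Sigma$, and $Jz\cdot z'=0$ for all $z,z'\in G(\Sigma)$. The linear span of $G(\Sigma)$ is thus isotropic and lies in a Lagrangian plane $P$. As $G$ is a proper immersion, $G(\Sigma)$ is open and closed in $P$. Hence $\Lambda(\Sigma)=P\times\{0\}$.\hfill$\Box$

\begin{thebibliography}{99}
\bibitem{FS} Folland, G. B.; Stein, E. M. Estimates for the $\bar\partial_b$ complex and analysis on the Heisenberg group. Comm. Pure Appl. Math. 27 (1974), 429--522.
\bibitem{JL} Jerison, D.; Lee, J. M. Extremals for the Sobolev inequality on the Heisenberg group and the CR Yamabe problem. J. Amer. Math. Soc. 1 (1988), 1--13.
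\bibitem{Oh} Oh, Y.-G. Volume minimization of Lagrangian submanifolds under Hamiltonian deformations. Math. Z. 212 (1993), 175--192.
\bibitem{Orr} Orriols, G. Existence and partial regularity of Legendrian area-minimizing currents. arXiv:2406.09378.
\bibitem{PR} Pigati, A.; Rivi\`ere, T. A variational theory for the area of Legendrian surfaces. arXiv:2405.06955.
\bibitem{Riv} Rivi\`ere, T. Almost monotonicity formula for H-minimal Legendrian surfaces in the Heisenberg group. Comm. Pure Appl. Math. 77 (2024); arXiv:2108.09685.
\bibitem{SW} Schoen, R.; Wolfson, J. Minimizing area among Lagrangian surfaces: the mapping problem. J. Differential Geom. 58 (2001), 1--86.
\bibitem{Sim} Simon, L. Lectures on Geometric Measure Theory. Centre for Mathematical Analysis, Australian National University, Canberra, 1983.
\end{thebibliography}

\end{document}
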